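\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Psm}{P^{\mathit{sm}}}
\newcommand{\dualX}{X^{\vee}}
\newcommand{\prim}{_{\mathit{prim}}}
\newcommand{\van}{_{\mathit{van}}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Thimbles and the surjectivity of the tube mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F45; 14D05; 32S50}
\keywords{Primitive cohomology, Tube class, Lefschetz thimble, Monodromy}

\begin{abstract}
Schnell proved that tube classes span the primitive cohomology of a smooth
complex projective variety whose hyperplane sections have nonzero vanishing
cohomology. We give a short proof that uses only classical Picard--Lefschetz
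theory. The monodromy is made to act on relative homology, where the tubes are
found from a determinant in odd dimension, and from products of transvections in
even dimension.
\end{abstract}
\maketitle

\section{Introduction}

Let $X \subseteq \PP^N$ be a connected complex projective manifold of dimension
$d \geq 1$. A hyperplane $H$ that travels around a loop, always staying
transverse to $X$, drags along the $(d-1)$-cycles of $X \cap H$. A cycle that
returns to its own homology class sweeps out a $d$-cycle on $X$, called a
\emph{tube}. Answering a question of H.~Clemens, C.~Schnell \cite{Schnell} showed
that tubes account for the whole primitive cohomology of $X$, provided that the
vanishing cohomology of $X \cap H$ is not zero.

Schnell's proof dualizes the problem and, by way of the Leray spectral sequence,
turns it into a question about group cohomology. For odd $d$, that question is
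settled by a matrix calculation. For even $d$, the proof depends on two
substantial results: W.~Janssen's theorem that the monodromy group of a
skew-symmetric vanishing lattice contains a congruence subgroup \cite{Janssen},
and the theorem of W.~Fulton and P.~Deligne that the complement of a nodal plane
curve has abelian fundamental group \cite{Fulton,Deligne}. The later work known
to us \cite{Fu,Zhang} refines the statement for special classes of varieties.

In this paper we prove the full theorem without spectral sequences, group
cohomology, or either of those two results. The point is that tubes are
differences $gw - w$ for the monodromy action on the homology of $X$
\emph{relative} to a hyperplane section, and that this action is generated by
reflections or transvections in thimbles. We keep from \cite{Schnell} the
division into two cases, and the use of two vanishing cycles with intersection
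number one when $d$ is even. Other borrowed ideas are credited where they occur.

We first fix notation and define the tube mapping; the result is then stated as
Theorem~\ref{thm:main}. Homology and cohomology have coefficients in $\QQ$
throughout.

\subsection*{Review of the Lefschetz theorems}

Write $P$ for the space of hyperplanes in $\PP^N$, and $\Psm$ for the open set of
those transverse to $X$. Its complement is the dual variety $\dualX$. Choose
$H_0 \in \Psm$, and put $S_0 = X \cap H_0$ and $G = \pi_1(\Psm, H_0)$. The three
spaces
\[
  K = H_d(X) / \operatorname{im} H_d(S_0), \quad
  W = H_d(X, S_0), \quad
  V = \ker \bigl( H_{d-1}(S_0) \to H_{d-1}(X) \bigr)
\]
form an exact sequence
\[
  0 \longrightarrow K \longrightarrow W \xrightarrow{\ \partial\ } V
  \longrightarrow 0.
\]
Poincar\'e duality identifies $V$ with the vanishing cohomology
$H^{d-1}(S_0)\van$. By the Hard Lefschetz Theorem, the intersection pairing of
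$S_0$ is nondegenerate on $V$, and Poincar\'e duality induces an isomorphism from
the primitive cohomology $H^d(X)\prim = \ker \bigl( H^d(X) \to H^d(S_0) \bigr)$
onto $K$; see \cite[\S2.3]{Voisin}.

\subsection*{The tube mapping}

Trivializing the family of hyperplane sections along a loop that represents
$g \in G$, we get a map $\Phi \colon [0,1] \times S_0 \to X$. It starts at the
inclusion of $S_0$, and ends at a monodromy diffeomorphism of $S_0$. The
\emph{trace} of $\alpha \in V$ along $g$ is the relative class
$\tau_g(\alpha) = \Phi_{\ast}([0,1] \times \alpha) \in W$. It depends only on $g$
and $\alpha$, and satisfies
\begin{equation} \label{eq:trace}
  \partial \tau_g(\alpha) = g\alpha - \alpha, \qquad
  \tau_{gh}(\alpha) = \tau_h(\alpha) + \tau_g(h\alpha),
\end{equation}
where $gh$ means that $h$ is traversed first. If $g\alpha = \alpha$, then
$\tau_g(\alpha)$ lies in $K$, and is called a \emph{tube class}. Adding up tube
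classes gives the \emph{tube mapping}
\begin{equation} \label{eq:tube}
  \bigoplus_{g \in G} \{\, \alpha \in V \mid g\alpha = \alpha \,\}
  \longrightarrow K \simeq H^d(X)\prim.
\end{equation}

\begin{theorem}[Schnell] \label{thm:main}
Let $X \subseteq \PP^N$ be a smooth complex projective variety of dimension $d$.
If $H^{d-1}(S_0)\van \neq 0$, the tube mapping \eqref{eq:tube} is surjective.
\end{theorem}

\section{Proof of the main theorem}
\label{sec:proof}

This section reduces the theorem to three propositions, which are proved in the
three sections after it. From now on, $V \neq 0$.

\subsection*{Relative formulation}

By \eqref{eq:trace}, the rule
\[
  gw = w + \tau_g(\partial w)
\]
defines a linear action of $G$ on $W$, for which $\partial$ is equivariant. (It
is the monodromy of the pair $(X, S_0)$.) Now $gw - w$ lies in $K$ exactly when
$g$ fixes $\partial w$, and so
\begin{equation} \label{eq:differences}
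  \text{\emph{the tube classes are the vectors $gw - w$ that lie in $K$.}}
\end{equation}

\subsection*{The action on relative homology}

Let $B$ be the intersection pairing on $V$, multiplied by the sign (depending
only on $d$) that puts the Picard--Lefschetz formula into the form
\eqref{eq:PL} below. We use the same letter for its pullback to $W$. There it is
a $G$-invariant form with radical $K$, symmetric for odd $d$ and alternating for
even $d$. For $t \in W$, define
\[
  T_t(w) = w - B(w,t)\, t.
\]
All the geometry that we need is contained in the following statement, proved in
Section~\ref{sec:topology}.

\begin{proposition} \label{prop:structure}
There is a subset $\Delta \subseteq W$ with these properties:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Delta$ spans $W$, and $B$ takes integer values on $\Delta \times \Delta$.
\item $\Delta = \pm G \cdot t$ for every $t \in \Delta$.
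\item The image of $G$ in $\mathrm{GL}(W)$ is the group generated by the $T_t$
with $t \in \Delta$.
\item If $d$ is odd, then $B(t,t) = 2$ for all $t \in \Delta$. If $d$ is even,
then $B(a,b) = 1$ for some $a, b \in \Delta$.
\end{enumerate}
\end{proposition}

\subsection*{Conclusion of the proof}

The rest is linear algebra. For odd $d$, Proposition~\ref{prop:odd} shows that
$K$ is spanned by those vectors $gw - w$ that it contains. For even $d$,
Proposition~\ref{prop:even} shows that every element of $K$ has a nonzero
multiple of the form $gb - b$. In view of \eqref{eq:differences}, the tube
mapping is surjective in both cases. \qed

\section{Topology of the hyperplane sections}
\label{sec:topology}

In this section, we prove Proposition~\ref{prop:structure}.

\subsection*{Lefschetz pencils}

We recall the classical facts from \cite[Chapters~2 and~3]{Voisin} and
\cite{Lamotke}. A general line through any given point of $\Psm$ is a Lefschetz
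pencil: each of its singular members has one node (ordinary double point) and no
other singularity. Fix such a line $L$ through $H_0$, with
$L \cap \dualX = \{p_1, \dotsc, p_n\}$, and a second smooth member
$S_{\infty} = X \cap H_{\infty}$. Put
\[
  Y = \{\, (H,x) \mid H \in L \setminus \{H_{\infty}\},\ x \in X \cap H \,\}.
\]
Join $H_0$ to the $p_i$ by arcs in $L \setminus \{H_{\infty}\}$ that meet only at
$H_0$, and let $g_i \in G$ be the loop that follows the $i$-th arc and circles
once around $p_i$.

\begin{enumerate}[label=(L\arabic*)]
\item Up to homotopy, $Y$ is obtained from $S_0$ by attaching one $d$-cell, or
\emph{thimble}, for each arc. The part of $Y$ over a thin neighborhood of the
$i$-th arc is obtained by attaching only the $i$-th thimble. We write
$t_i \in W$ for the class of that thimble. The \emph{vanishing cycles}
$e_i = \partial t_i$ are integral classes, and they span $V$.
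\item The Picard--Lefschetz formula holds:
\begin{equation} \label{eq:PL}
  g_i \alpha = \alpha - B(\alpha, e_i)\, e_i \qquad (\alpha \in V).
\end{equation}
When $d$ is odd, $B(e_i, e_i) = 2$.
\item The $g_i$ generate $G$, and are conjugate to each other. Any vanishing
cycle of any Lefschetz pencil, transported to $S_0$ along a path in $\Psm$, lies
in $\pm G \cdot e_1$.
\end{enumerate}
Since $V \neq 0$, it follows that $n \geq 1$, that $\dualX$ is a hypersurface,
and that every $e_i$ is nonzero.

\subsection*{Thimbles}

The next lemma is also essentially classical; compare \cite[(6.7.1)]{Lamotke} and
\cite[\S2]{LPV}, where the trace is called the extension along a path.

\begin{lemma} \label{lem:thimbles}
The classes $t_1, \dotsc, t_n$ span $W$, and $g_i$ acts on $W$ as $T_{t_i}$.
\end{lemma}

\begin{proof}
Since the $\partial t_i$ span $V$, the first assertion will follow if $K$ lies in
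the span of the $t_i$. Represent an element of $K$ by the Poincar\'e dual
$z \in H_d(X)$ of a primitive class. Then $z$ goes to zero in the Gysin sequence
\[
  H_d(X \setminus S_{\infty}) \longrightarrow H_d(X) \longrightarrow
  H_{d-2}(S_{\infty}),
\]
and so it comes from $X \setminus S_{\infty}$. This is an open subset of $Y$, and
the thimbles span $H_d(Y, S_0)$ by (L1).

The trace $\tau_{g_i}(\alpha)$ comes from the part of $Y$ over a thin
neighborhood of the $i$-th arc, and is therefore a multiple of $t_i$. Its
boundary is $-B(\alpha, e_i)\, e_i$, and $e_i \neq 0$. Hence
$\tau_{g_i}(\alpha) = -B(\alpha, e_i)\, t_i$, which is the second assertion.
\end{proof}

Define $\Delta = \pm G \cdot t_1$, and note that $g T_t g^{-1} = T_{gt}$. If
$g_i = g g_1 g^{-1}$, then $T_{t_i} = T_{g t_1}$; as $t_i$ is not in the radical
of $B$, this forces $t_i = \pm g t_1$. Thus $\Delta$ contains every $t_i$.
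Properties (i)--(iii), and (iv) for odd $d$, now follow from
Lemma~\ref{lem:thimbles} and (L1)--(L3).

\subsection*{A singularity worse than a node}

It remains to prove (iv) for even $d$. As in \cite{Schnell}, we get it from a
degenerate singular point. To find one, we borrow the idea behind the work of
Fulton, Deligne, and M.~Nori \cite{Fulton,Deligne,Nori}, that a neighborhood of a
plane curve sees a large part of the fundamental group. Here this can be checked
by hand, by flattening the curve onto the line $L$.

\begin{lemma} \label{lem:degenerate}
If $d$ is even, some hyperplane section of $X$ has an isolated singular point
that is not a node.
\end{lemma}

\begin{proof}
Suppose not. The pairs $(x,H)$ with $H$ tangent to $X$ at $x$ form a projective
bundle $Z$ over $X$, which is irreducible of dimension $N-1$. Let
$E \subseteq P$ be the closed set over which $Z \to P$ has fibers of positive
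dimension. It is disjoint from $L$, so its preimage is a proper closed subset of
$Z$, and $\dim E \leq N-3$. The planes containing $L$ form a $\PP^{N-2}$, and so
one of them, say $\Pi$, misses $E$. Normalize an irreducible curve in $Z$ lying
over $\Pi \cap \dualX$. This gives a connected compact Riemann surface $C$, and
morphisms $x \colon C \to X$ and $\varphi \colon C \to \Pi$ with $\varphi$
nonconstant, such that $x(c)$ is a node of $X \cap \varphi(c)$ for \emph{every}
$c \in C$.

Choose coordinates on $\Pi$ with $L = \{z_2 = 0\}$ and $[0:0:1] \notin \dualX$.
Write $\varphi = [z_0 : z_1 : z_2]$, and define
\[
  \varphi_s = [z_0 : z_1 : s z_2] \colon C \to \Pi \qquad (s \in \CC).
\]
Then $\varphi_1 = \varphi$, while $\varphi_0$ is a branched covering of $L$. Let
$C_s = \varphi_s^{-1}(\Psm)$, and let $\cV_s$ be the pullback to $C_s$ of the
local system on $\Psm$ with fiber $V$. Over all but finitely many values of $s$,
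the algebraic set $\{ (c,s) \mid \varphi_s(c) \in \dualX \}$ is a finite
unramified covering of the $s$-line. Over those values, which form a connected
set, the $C_s$ form a fiber bundle, and so the pairs $(C_s, \cV_s)$ are all
topologically isomorphic. The following two claims therefore contradict each
other.

\smallskip
\emph{For $s$ near $0$, the local system $\cV_s$ has no subsystem of rank one.}
Since $\varphi_0$ is a branched covering, the image of $\pi_1(C_0)$ in
$\pi_1(L \cap \Psm)$ has finite index. The monodromy group of $\cV_0$ thus
contains, for some $m \geq 1$, all the unipotent maps
\[
  g_i^m \colon \alpha \mapsto \alpha - m B(\alpha, e_i)\, e_i.
\]
A line stable under these maps would be fixed pointwise, hence orthogonal to
every $e_i$; this is impossible because $B$ is nondegenerate on $V$. Now choose
finitely many loops that generate $\pi_1(C_0)$. For small $s$ they remain in
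$C_s$, with the same monodromy, and the claim follows.

\smallskip
\emph{For general $s$ near $1$, the local system $\cV_s$ has a subsystem of rank
one.} Fix a Hermitian metric on $X$. As $C$ is compact, there is a single radius
for which the ball $O_c$ around $x(c)$ is a Milnor ball for the node of
$X \cap \varphi(c)$, for all $c$. When $s$ is near $1$, the hyperplane
$\varphi_s(c)$ is uniformly close to $\varphi(c)$. The sets
$O_c \cap \varphi_s(c)$, for $c \in C_s$, are then Milnor fibers of nodes, and
form a bundle over $C_s$. Each has the homotopy type of a $(d-1)$-sphere that
bounds in $O_c$, and the classes of these spheres span a subsystem of $\cV_s$ of
rank at most one. The rank is one: the curve $\varphi(C)$ meets $L$, necessarily
at some $p_i$, and near there the sphere is a translate of $\pm e_i \neq 0$.
\end{proof}

\subsection*{Two vanishing cycles that meet once}

We use a standard fact of singularity theory, for which see
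\cite[p.~132]{Janssen}, and \cite{AGV,Ebeling} for background: \emph{if a
holomorphic function $f$ has an isolated degenerate critical point, then the
Milnor fiber contains two vanishing cycles of any given Morsification of $f$ with
intersection number $\pm 1$.}

Here is the reason. The set of vanishing cycles does not depend on the
Morsification, because the Morse functions with distinct critical values form a
connected set in any holomorphic deformation of $f$. Choose coordinates in which
the quadratic part of $f$ does not involve $y_1$. Then
$f + \lambda(y_1^3 + y_2^2 + \dotsb + y_d^2)$ has a singularity of type $A_2$ for
small $\lambda \neq 0$. A Morsification of this function contains the two
vanishing cycles of $A_2$, whose intersection number is $\pm 1$.

Now let $x \in X \cap H$ be the singular point from Lemma~\ref{lem:degenerate}.
Choose $H' \in \Psm$ not containing $x$, and an affine-linear equation $f$ for
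$H$ on $\PP^N \setminus H'$. If $f'$ is a general affine-linear function close to
$f$, its level sets form a general pencil through $H'$, hence a Lefschetz pencil.
In particular, $f'|_X$ is a Morsification of $f|_X$ near $x$. Its local vanishing
cycles are vanishing cycles of the pencil, and two of them have intersection
number $\pm 1$. Transported to $S_0$ along a common path, they lie in
$\pm G \cdot e_1 = \partial \Delta$ by (L3). Since $\Delta = -\Delta$, we get
$a, b \in \Delta$ with $B(a,b) = 1$. This finishes the proof of
Proposition~\ref{prop:structure}. \qed

\section{Producing tube classes: the odd case}
\label{sec:odd}

Like Schnell, we look at a product of $\dim V + 1$ reflections. The sign of its
determinant provides a fixed vector. The last step of the proof is the usual
argument about reflections in linearly independent vectors, as in \cite{Carter}.

\begin{proposition} \label{prop:odd}
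If $d$ is odd, then $K$ is spanned by the vectors $gw - w$ that lie in $K$.
\end{proposition}

\begin{proof}
Suppose that they all lie in a hyperplane $K' \subset K$. Put $r = \dim V$, so
that $\dim W/K' = r+1$. Choose $v_0, \dotsc, v_r \in \Delta$ that give a basis of
$W/K'$, and let $g \in G$ act as $T_{v_r} \dotsm T_{v_0}$. On $V$, the element
$g$ is an isometry of a nondegenerate form, and a product of $r+1$ reflections.
Computing on $V$, we therefore have
\[
  \det(g - 1) = \det g \cdot \det(1 - g^{-1}) = (-1)^{r+1} \det(1 - g)
  = -\det(g - 1).
\]
So $g$ fixes a nonzero vector of $V$; that is, there is $w \notin K$ with
$gw - w \in K$. Setting $w_0 = w$ and $w_{i+1} = T_{v_i}(w_i)$, we find that
\[
  gw - w = -\sum_{i=0}^r B(w_i, v_i)\, v_i.
\]
The left-hand side lies in $K'$, and so every coefficient $B(w_i, v_i)$ is zero.
Hence $w_i = w$ for all $i$, and $w$ is orthogonal to $v_0, \dotsc, v_r$. These
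vectors span $W$ modulo the radical, and so $w \in K$, a contradiction.
\end{proof}

\section{Producing tube classes: the even case}
\label{sec:even}

Fix $a, b \in \Delta$ with $B(a,b) = 1$. The maps in \eqref{eq:Eichler} below are
the Eichler--Siegel transformations, a familiar tool in the study of vanishing
lattices such as \cite{Janssen}. We need nothing about them beyond the formula.

\begin{proposition} \label{prop:even}
If $d$ is even, then for every $k \in K$ there are $g \in G$ and an integer
$m \geq 1$ with $gb - b = mk$.
\end{proposition}

\begin{proof}
Write $W = \QQ a \oplus \QQ b \oplus U$, where $U \supseteq K$ is the orthogonal
complement of $a$ and $b$. Let $\Lambda$ be the set of $u \in U$ for which some
$g \in G$ satisfies
\begin{equation} \label{eq:shear}
  gw \equiv w + B(a,w)\, u \pmod{\QQ a} \qquad \text{for all $w \in W$.}
\end{equation}
Such a $g$ preserves $\QQ a$, and the induced maps on $W / \QQ a$ compose by
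adding the vectors $u$. Thus $\Lambda$ is a subgroup of $U$. We show in two steps
that it spans $U$.

\smallskip
\emph{First, if $t \in \Delta \setminus U$, then a nonzero multiple of the
$U$-component of $t$ lies in $\Lambda$.} Write $t = pa + qb + u$. The numbers
$p = B(t,b)$ and $q = B(a,t)$ are integers, not both zero; let $\ell$ be their
greatest common divisor. The maps $T_a$ and $T_b$ fix $U$ pointwise, and generate
$\mathrm{SL}_2(\ZZ)$ on $\ZZ a \oplus \ZZ b$, because $T_a(b) = b + a$ and
$T_b(a) = a - b$. Hence both $u + \ell a$ and $u - \ell a$ belong to $\Delta$.
These two vectors are orthogonal, and so
\begin{equation} \label{eq:Eichler}
  T_{u + \ell a}^{\phantom{1}} T_{u - \ell a}^{-1} (w)
  = w + 2\ell\, B(a,w)\, u + 2\ell\, B(u,w)\, a.
\end{equation}
This shows that $2\ell u \in \Lambda$.

\smallskip
\emph{Second, $\Delta \setminus U$ spans $W$.} Let $W'$ be its span, and let
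$t \in \Delta$. If $t \notin U$, then $T_t$ preserves $W'$ because $t \in W'$. If
$t \in U$, then $T_t$ fixes $a$ and $b$, and so preserves the set
$\Delta \setminus U$. Therefore $W'$ is stable under $G$. It contains $a$, hence
all of $\Delta$, and so $W' = W$.

\smallskip
Thus $\Lambda$ spans $U$, and $mk \in \Lambda$ for some $m \geq 1$. By
\eqref{eq:shear}, there is $g \in G$ with $gb = b + mk + ja$ for some
$j \in \QQ$. But $j = B(gb, b)$ is an integer, since $b$ and $gb$ lie in
$\Delta$. Composing $g$ with $T_a^{-j}$, we obtain $gb = b + mk$.
\end{proof}

\section{Additional remarks}

For even $d$, the proof gives more than Theorem~\ref{thm:main}. The element $g$
that we end up with still satisfies \eqref{eq:shear} with $u = mk$, and the
identity $B(gw, gb) = B(w,b)$ shows that the congruence is an equality:
\[
  gw = w + m B(a,w)\, k.
\]
So $g$ acts trivially on $V$, and $\tau_g(\alpha) = m B(\partial a, \alpha)\, k$
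for every $\alpha \in V$. If $\alpha \neq 0$, we can replace $(a,b)$ by a
translate under $G$ to make $B(\partial a, \alpha) \neq 0$. Every primitive class
is therefore a rational multiple of a \emph{single} tube over any prescribed
nonzero $\alpha \in V$, along a loop with trivial monodromy on $V$. A statement of
this kind, for embeddings of large degree, appears at the end of the arXiv
version of \cite{Schnell}.

For odd $d$, our argument gives no control over the invariant class. Clemens has
asked whether tubes over the classes of vanishing spheres already suffice; see
\cite{Fu} for curves, and \cite{Zhang} for hypersurfaces in $\PP^4$.
Proposition~\ref{prop:odd} does not address this question.

\end{document}
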